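# Exact relaxation of the ideal gas of relativistic Brownian particles in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relaxation of a massive relativistic Brownian particle is solved in $d$ dimensions at any temperature $\tau=k_BT/mc^2$. One continued fraction with elementary coefficients determines the relaxation times of momentum, the Laplace transforms of the mean momentum and velocity, and all relaxation rates below the continuum. It is proved that heating slows the momentum relaxation at *every instant*. The thermal correction to the transient relaxation time lies between $(d+2)\tau/3$ and $(d+1)\tau/2$, and both constants are optimal. For $d\ge2$ the longest relaxation time lies between $(d+1)^2\tau/d$ and $1+(d+1)^2\tau/d$.

---

Relativistic Langevin equations give the simplest kinetic description of fast particles in a heat bath [1]. Their basic example is the relativistic Ornstein–Uhlenbeck process [2,3]. With $c=1$, momentum in units of $m$, and time in units of $m/\gamma$ ($\gamma$ is the friction coefficient), it reads

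$$\dot{\vec p}_t=-\vec v+\vec\xi_t,\qquad \langle\xi^i_t\xi^j_{t'}\rangle=2\tau\delta_{ij}\delta(t-t'). \tag{1}$$

Here $\vec p\in\mathbb R^d$, $r=|\vec p|$, $\varepsilon=\sqrt{1+r^2}$, $\vec v=\vec p/\varepsilon$ and $v=r/\varepsilon$. The stationary density is $W\propto e^{-\beta\varepsilon}$ with $\beta=1/\tau$. For $d=1$, Zygadło [3] obtained the integral relaxation times exactly. In particular, the transient relaxation time of momentum is

$$T_\tau(r)=T_0(r)+\tau,\qquad T_0(r)=\frac{\varepsilon}{2}+\frac{\operatorname{arsinh}r}{2r}. \tag{2}$$

He concluded that thermal noise slows the relaxation, and stated that the calculation cannot be completed analytically in three dimensions.

Felderhof [4] later related the three-dimensional problem to the hydrogen atom, showed that it has infinitely many discrete rates and a continuum, and computed the momentum autocorrelation numerically. Gavassino [5] recently gave the exact rates for *massless* particles. For massive particles the spectral gap $\lambda$ is known to be positive [6], and a general theorem on spherically symmetric log-concave measures [7] gives $(d-1)\tau/\langle r^2\rangle\le\lambda\le d\tau/\langle r^2\rangle$ for $d\ge2$.

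The present paper solves the massive problem in every dimension. The exact solution is given by Eqs. (8)–(10), the rates by Eq. (17), and the relaxation times by Eqs. (19) and (21). The inequalities (23), (25) and (28) describe the slowing down. Laguerre expansions and continued fractions are classical tools [8]. What is new here is a pair of expansion variables in which the massive problem becomes tridiagonal at all values of the Laplace variable.

First we separate the angles in the standard way. The backward operator $\hat L=\tau\nabla^2-\vec v\cdot\nabla$ is essentially self-adjoint in $L^2(W)$. For a homogeneous harmonic polynomial $P_\ell$ of degree $\ell$ one has $-\hat L[P_\ell G(r)]=P_\ell\hat HG$, where

$$\hat H=-\tau\Big(\partial_r^2+\frac{D-1}{r}\partial_r\Big)+v\,\partial_r+\frac{\ell}{\varepsilon},\qquad D=d+2\ell. \tag{3}$$

This operator is self-adjoint for the normalized weight $\propto r^{D-1}e^{-\beta\varepsilon}dr$, whose averages are written $\langle\cdot\rangle_D$. The equivalent Schrödinger potential tends to $\beta/4$ at infinity, so the spectrum below $\beta/4$ is discrete.

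Momentum and velocity belong to $\ell=1$, $D=d+2$. From now on $r$ and $\varepsilon$ refer to the initial state whenever a conditional mean is considered. By the Feynman–Kac formula,

$$\langle\vec p_t\rangle_{\vec p_0}=\vec p_0\,g(t,r),\qquad g=e^{-t\hat H}1=\mathbb E_r\exp\Big[-\int_0^t\frac{dt'}{\varepsilon(\varrho_{t'})}\Big], \tag{4}$$

where $\varrho_t$ is the modulus of the process (1) in $d+2$ dimensions. The normalized stationary autocorrelation and the two relaxation times of momentum are

$$\Phi(t)=\frac{\langle\vec p_t\cdot\vec p_0\rangle}{\langle r^2\rangle}=\langle g\rangle_D,\qquad T_\tau=\int_0^\infty g\,dt=\hat H^{-1}1,\qquad T_p=\int_0^\infty\Phi\,dt=\langle T_\tau\rangle_D. \tag{5}$$

Since $\hat H1=1/\varepsilon$, we have $\langle\vec v_t\rangle=-\vec p_0\,\partial_tg$ and $\langle\vec v_t\cdot\vec v_0\rangle=\langle r^2\rangle\Phi''(t)$. The velocity times of Ref. [3] therefore carry over at once: they equal $\varepsilon$ (transient) and $d\tau/\langle v^2\rangle$ (stationary). The difficulty lies in the momentum and in the time dependence.

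All these quantities follow from the *resolvent equation*

$$(z+\hat H)G=\varphi/\varepsilon, \tag{6}$$

where $\ell$ is arbitrary, $z>-\beta/4$, and $\varphi$ is a polynomial in $\varepsilon$. Put $w=\varepsilon-1$, $a=D/2$ and

$$k=\sqrt{\beta^2+4\beta z},\qquad s=\frac{\beta-k}{2},\qquad\bar s=\frac{\beta+k}{2},\qquad\nu=\frac{\beta\ell-(D-1)s}{k}. \tag{7}$$

Expand $e^{-sw}\varphi=\sum_nf_nL_n^{a-1}(kw)$ in Laguerre polynomials. For $\varphi=1$ their generating function [9] gives $f_n=(k/\bar s)^a(s/\bar s)^n$. The $f_n$ decay geometrically for any polynomial $\varphi$, because $|s|<\bar s$. Consider the tridiagonal system

$$B_jy_j-A_jy_{j-1}-C_jy_{j+1}=S_j,\qquad j=0,1,\dots, \tag{8}$$

with

$$\begin{array}{c|cccc} j&A_j&B_j&C_j&S_j\\ \hline 2n&n&2n+\nu-s&n+1+\nu-a&\beta f_n\\ 2n+1&n+\nu&2n+1+\nu+\bar s&n+a&-\beta f_n\end{array} \tag{9}$$

*The square-integrable solutions of Eq. (6) correspond one-to-one to the polynomially bounded solutions of Eq. (8), through*

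$$G=\frac{e^{sw}}{k}\sum_{n=0}^\infty(y_{2n}-y_{2n+1})\,L_n^{a-1}(kw). \tag{10}$$

To prove this, let $G$ solve (6). By elliptic regularity it is smooth in $r^2$, and hence in $w\ge0$. With $h=\varepsilon^{-1}\partial_wG$, Eq. (6) becomes

$$(\varepsilon^2-1)\,\partial_wh+[D\varepsilon-\beta(\varepsilon^2-1)]\,h-\beta(z\varepsilon+\ell)\,G=-\beta\varphi. \tag{11}$$

Introduce $X=e^{-sw}G$, $Y=e^{-sw}h$ and an auxiliary function $Z$. Using $s\bar s=-\beta z$ and $\bar s=s+k$, the definition of $h$ and Eq. (11) take the form

$$\begin{gathered}Z=sX-wY,\qquad \partial_wX=Y-Z,\\ (w\partial_w+a-kw)(Y+\partial_wX)-(a-1-s)Z+k(s-\nu)X=-\beta e^{-sw}\varphi.\end{gathered} \tag{12}$$

Let $X_n$ and $Z_n$ be the coefficients of $X$ and $Z$ in the basis $L_n^{a-1}(kw)$. Let $Y_n$ be those of $Y$ in the *shifted* basis $L_n^a(kw)$. The norm and the Dirichlet form of $G$ are finite, and $2s+k=\beta$. Hence $\int w^{a-1}e^{-kw}X^2dw$ and $\int w^ae^{-kw}Y^2dw$ are finite. By Bessel's inequality $X_n$ and $Y_n$ are polynomially bounded. The same estimates remove the boundary terms when (12) is projected on the bases by partial integration.

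The identities [9]

$$\begin{gathered}xL_n^a=(n+a)L_n^{a-1}-(n+1)L_{n+1}^{a-1},\qquad L_n^{a-1}=L_n^a-L_{n-1}^a,\\ \partial_xL_n^{a-1}=-L_{n-1}^a,\qquad(x\partial_x+a-x)L_n^a=(n+1)L_{n+1}^{a-1}\end{gathered}$$

then give

$$\begin{gathered}kZ_n=ksX_n-(n+a)Y_n+nY_{n-1},\qquad Y_n=Z_n-Z_{n+1}-kX_{n+1},\\ n(Y_{n-1}-kX_n)-(a-1-s)Z_n+k(s-\nu)X_n=-\beta f_n.\end{gathered} \tag{13}$$

Set $y_{2n}=Z_n+kX_n$ and $y_{2n+1}=Z_n$. The second relation says $Y_n=y_{2n+1}-y_{2n+2}$. The third becomes row $2n$ of Eq. (8). The first becomes row $2n+1$, once $ny_{2n-1}$ is eliminated by means of row $2n$. Equation (10) is the expansion of $X$.

The converse requires the behavior of (8) at large $j$. There $A_j$ and $C_j$ are positive and equal to $j/2+O(1)$. The row sum $B_j-A_j-C_j$ equals $a-1-s$ for even $j$ and $1-a+\bar s$ for odd $j$. Fix $0<\eta<2\sqrt k$ and let

$$\omega_j^\pm=e^{\pm\eta\sqrt j}\,(1+\theta_j/j),$$

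with $\theta_j=0$ for even $j$ and $\theta_j=a-1-\beta/2$ for odd $j$. Taylor expansion gives, for both signs and both parities,

$$B_j\omega_j^\pm-A_j\omega_{j-1}^\pm-C_j\omega_{j+1}^\pm=\Big[\frac k2-\frac{\eta^2}8+O(j^{-1/2})\Big]\omega_j^\pm. \tag{14}$$

The bracket exceeds a positive constant for $j\ge J$, if $J$ is large enough. A comparison principle follows on each range $J\le j<M$: if the left side of (8) and the end values $y_{J-1},y_M$ are nonnegative, then $y\ge0$. Indeed, a negative minimum of $y_j/\omega_j^+$ would contradict (14).

A polynomially bounded solution thus obeys $|y_j|\le N\omega_j^-+\delta\omega_j^+$ for a fixed $N$ and every $\delta>0$. Consequently $y_j=O(e^{-\eta\sqrt j})$. The Laguerre series of $X,Y,Z$ built from it converge locally uniformly with all derivatives. They also converge in the Laguerre norms with any additional polynomial weight. All steps from (6) to (13) can now be reversed, which proves the correspondence.

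The same comparison yields the *continued fraction*. Prescribe $y_{J-1}$ and truncate the rows $j\ge J$ by $y_M=0$. The truncated solutions are unique and bounded by $N\omega_j^-$ uniformly in $M$. Any later truncation differs from the $M$th by at most $N(\omega_M^-/\omega_M^+)\,\omega_j^+$. They therefore converge to the unique polynomially bounded solution of these rows. For $S=0$ and $y_{J-1}=1$ this solution is positive, and its ratios $F_j=A_jy_{j-1}/y_j$ are the convergent continued fractions

$$F_j=B_j-\frac{A_{j+1}C_j}{F_{j+1}}. \tag{15}$$

To continue below $J$ without dividing by zero, define

$$Q_J=1,\qquad Q_{j+1}=Q_j/F_j\ \ (j\ge J),\qquad Q_j=B_jQ_{j+1}-A_{j+1}C_jQ_{j+2}\ \ (j<J). \tag{16}$$

Then $F_j=Q_j/Q_{j+1}$, and $Q_0$ is the determinant of the $J$ equations that remain after the tail is eliminated.

Taking $\varphi=0$, we conclude that *a number $-z<\beta/4$ is a relaxation rate in the sector $\ell$ if and only if $Q_0=0$.* If no product $A_{j+1}C_j$ vanishes, two consecutive $Q_j$ cannot both vanish. The condition is then $F_0=0$, that is,

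$$\nu-s=\cfrac{\nu(\nu+1-a)}{\nu+1+\bar s-\cfrac{1\cdot a}{\nu+2-s-\cfrac{(\nu+1)(\nu+2-a)}{\nu+3+\bar s-\cfrac{2(a+1)}{\nu+4-s-\cdots}}}}\,. \tag{17}$$

For $d=3$ one has $\nu=\ell+1-\beta/k$, so the massless levels of Ref. [5] correspond to $\nu=0,-1,-2,\dots$. Equation (17) replaces this rule at finite mass.

For $\ell=1$ and $z\ge0$ the operator $z+\hat H$ is invertible, so $Q_0\neq0$. If no $Q_j$ vanishes, the solution of (8) is

$$y_j=\frac{A_jy_{j-1}+t_j}{F_j},\qquad t_j=\sum_{i\ge j}\frac{C_j\cdots C_{i-1}}{F_{j+1}\cdots F_i}\,S_i. \tag{18}$$

Indeed, $t_j=F_jy_j-A_jy_{j-1}$ satisfies $t_j=S_j+C_jt_{j+1}/F_{j+1}$. On iteration the remainder tends to zero, since the fraction in (18) is the decaying homogeneous solution times a polynomially bounded factor. If some $Q_j$ vanishes, the first $J$ equations are solved by Cramer's rule instead.

That exception never occurs for $d\le4$. In this case $\nu\ge1$, $s\le0$, and $C_j\ge0$ for $j\ge1$. Backward induction in the approximants of (15) gives $F_{2n+1}\ge n+\nu+\bar s$, then $F_{2n}\ge n+a-1$ for $n\ge1$, and finally $F_0\ge\min(\nu,a-1)>0$.

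With $\varphi=1$ and $z>0$, Eqs. (10) and (18) give the Laplace transforms

$$\int_0^\infty e^{-zt}\langle\vec v_t\rangle\,dt=\vec p_0\,G,\qquad\int_0^\infty e^{-zt}\langle\vec p_t\rangle\,dt=\vec p_0\,\frac{1-G}{z}.$$

The transforms of both autocorrelations follow by taking the average $\langle\cdot\rangle_D$.

The *relaxation times* correspond to $z=0$, $\ell=1$, $\varphi=\varepsilon$. Then $s=0$, $k=\bar s=\beta$, $\nu=1$, $a=1+d/2$, and $S=(\beta+a,\,-\beta-a,\,-1,\,1,\,0,\dots)$. By (16), the sequence $\hat y_j=A_1\cdots A_jQ_{j+1}/Q_0$ solves (8) with the source $(1,0,0,\dots)$. Substitution in the first four rows shows that

$$y=\tfrac12(\beta+3a-2,\,-1,\,-1,\,0,\dots)+\tfrac12\beta\,\hat y.$$

Equation (10) now gives, in every dimension,

$$\boxed{\,T_\tau(r)=\frac{\varepsilon}{2}+\frac{(d+1)\tau}{2}+\frac12\sum_{n=0}^\infty\gamma_n\,L_n^{d/2}\Big(\frac{\varepsilon-1}{\tau}\Big)\,} \tag{19}$$

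where

$$\begin{gathered}\gamma_n=(n!)^2\,\frac{Q_{2n+1}-(n+1)Q_{2n+2}}{Q_0}=(n!)^2\,\frac{F_{2n+1}-n-1}{F_0F_1\cdots F_{2n+1}},\\ F_{2n}=2n+1-\frac{(n+1)(n+1-d/2)}{F_{2n+1}},\qquad F_{2n+1}=2n+2+\beta-\frac{(n+1)(n+1+d/2)}{F_{2n+2}}.\end{gathered} \tag{20}$$

The coefficients $\gamma_n$ decay faster than any power of $n$.

The series may be averaged term by term. In the variable $x=\beta w$ the stationary weight is proportional to $x^{a-1}e^{-x}[(x+2\beta)^a-\beta(x+2\beta)^{a-1}]$. We use Rodrigues' formula, the integral representation of the Tricomi function $U$ [9], and $\langle\varepsilon\rangle_D=K_{(D-1)/2}(\beta)/K_{(D+1)/2}(\beta)+D\tau$, where $K$ is the modified Bessel function. The result is

$$\boxed{\,T_p=\frac{K_{(d+1)/2}(\beta)}{2K_{(d+3)/2}(\beta)}+\frac{(2d+3)\tau}{2}+\frac12\sum_{n=0}^\infty\gamma_n\frac{m_n}{m_0}\,} \tag{21}$$

$$m_n=\frac{(a)_n}{n!}\big[2(-a)_n\,U(n+a,2a+1,2\beta)-(1-a)_n\,U(n+a,2a,2\beta)\big], \tag{22}$$

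with $(a)_n$ the rising factorial. For even $d$ the sum in (21) ends at $n=a$. For $d=3$, Eqs. (19)–(22) are the relaxation times left open in Ref. [3].

We turn to the *thermal slowing down*, and show that it holds before any integration over time. If $\tilde\tau\ge\tau$ and $\tilde d\ge d$, with at least one inequality strict, then for all $t>0$ and $r\ge0$

$$g(t,r;\tilde\tau,\tilde d)>g(t,r;\tau,d)>e^{-t},\qquad\Phi(t;\tilde\tau,\tilde d)>\Phi(t;\tau,d)>e^{-t}. \tag{23}$$

The bounds by $e^{-t}$ are immediate from (4). For the others we use convexity to compare different noise strengths, an idea familiar from one-dimensional diffusions [10]. Below, primes denote $\partial_r$.

Two copies of $\varrho_t$ can be run together after they meet, so they remain ordered. Equation (4) then shows that $g>0$ and $g'\ge0$. The amplitude $u=rg$ satisfies $u'>0$ and

$$\partial_tu=\tau[u''+(d-1)g']-vu'.$$

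For $\zeta=u''$ one has $g'''=\zeta'/r-3\zeta/r^2+6g'/r^2$. Two differentiations therefore give

$$\partial_t\zeta-\tau\zeta''-\Big[\frac{\tau(d-1)}r-v\Big]\zeta'+\Big[\frac{3\tau(d-1)}{r^2}+2v'\Big]\zeta=\frac{6\tau(d-1)g'}{r^2}-v''u'. \tag{24}$$

Since $v'=\varepsilon^{-3}$ and $v''=-3r\varepsilon^{-5}$, the coefficient of $\zeta$ and the right side are positive for $r>0$.

The function $\zeta$ vanishes at $t=0$, and also at $r=0$ because $u$ is odd. The noise in (1) is additive and the drift has bounded derivatives. Hence the derivatives of $u$ in $r$ are bounded on finite time intervals. For $\delta>0$, the function $\zeta+\delta e^{(2\tau d+1)t}(1+r^2)$ is a strict supersolution of (24), and it is positive at $t=0$, at $r=0$ and for large $r$. It can have no first zero, so $\zeta\ge0$. A zero of $\zeta$ with $t,r>0$ would be a minimum, contradicting (24). Thus $\zeta>0$: *the mean momentum is strictly convex in $|\vec p_0|$.*

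It follows that, for $t,r>0$,

$$g'=r^{-2}\int_0^rx\,\zeta(t,x)\,dx>0,\qquad g''+\frac{(d+1)g'}{r}=\frac{\zeta+(d-1)g'}{r}>0.$$

The difference $\tilde g-g$ vanishes initially. It obeys the evolution equation of $\tilde g$ with the bounded source

$$(\tilde\tau-\tau)\Big[g''+\frac{(d+1)g'}r\Big]+\tilde\tau(\tilde d-d)\frac{g'}{r},$$

which is positive for $t,r>0$. Duhamel's formula gives $\tilde g>g$. Finally, the ratio of the two stationary weights is proportional to $r^{\tilde d-d}e^{(\beta-\tilde\beta)\varepsilon}$, which increases with $r$. Since $g$ also increases with $r$, the inequality for $\Phi$ follows.

The *size of the thermal correction* obeys

$$\boxed{\,T_0(r)+\frac{d+2}{3}\,\tau\ \le\ T_\tau(r)\ \le\ T_0(r)+\frac{d+1}{2}\,\tau\,} \tag{25}$$

for all $d$, $\tau$ and $r$. At $d=1$ the two bounds coincide and reproduce Eq. (2).

To derive (25), use $(rT_0)'=\varepsilon$ to obtain

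$$\hat HT_0=1-\tau\,\frac{1+(d-1)\chi}{\varepsilon},\qquad\chi=\frac{\varepsilon T_0'}{r}=\int_0^1x^2\sqrt{\frac{1+r^2}{1+r^2x^2}}\,dx.$$

The square root lies between $1$ and $1/x$. So $\chi$ lies between its limits $\chi(0)=1/3$ and $\chi(\infty)=1/2$. Because $\hat H^{-1}(1/\varepsilon)=1$,

$$T_\tau=T_0+\tau+(d-1)\,\tau\,\hat H^{-1}(\chi/\varepsilon). \tag{26}$$

By (4), $\hat H^{-1}(\chi/\varepsilon)$ is the mean of $\chi$ at the point where the path $\varrho_t$ is killed at the rate $1/\varepsilon$. This proves (25). As $\tau\to0$ the path becomes deterministic, and the mean tends to $r^{-1}\int_0^r\chi(x)\,dx$. This expression tends to $1/3$ as $r\to0$ and to $1/2$ as $r\to\infty$, so neither constant in (25) can be improved.

Averaging (26) gives

$$T_p=\langle T_0\rangle_D+\tau+(d-1)\tau\langle\chi T_\tau/\varepsilon\rangle_D,\qquad\langle T_\tau/\varepsilon\rangle_D=1.$$

By (25), the weight $T_\tau/\varepsilon$ times the stationary measure concentrates at $r=0$ as $\tau\to0$ and escapes to infinity as $\tau\to\infty$. Also $T_0\simeq1+r^2/6$ at small $r$ and $T_0\simeq r/2$ at large $r$. Hence

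$$T_p=1+\tfrac12(d+2)\tau+o(\tau)\quad(\tau\to0),\qquad T_p\simeq\tfrac12(2d+3)\tau\quad(\tau\to\infty). \tag{27}$$

For $d=1$ the low-temperature slope is $3/2$. This agrees with the exact Eq. (14) of Ref. [3] and corrects the slope $3$ quoted after it.

It remains to consider the *longest relaxation time*. Let $d\ge2$, and let $\lambda$ be the bottom of the spectrum of $\hat H$ for $\ell=1$. This is the spectral gap of the whole operator $-\hat L$. Sectors with $\ell\ge2$ have a larger centrifugal term. For the radial sector we follow an argument of Klartag [11]. If $f$ is radial, each $\partial_if$ belongs to $\ell=1$. Bochner's identity and the convexity of $\varepsilon(\vec p)$ then give

$$\langle(\hat Lf)^2\rangle\ \ge\ \tau^2\sum_i\langle|\nabla\partial_if|^2\rangle\ \ge\ \lambda\tau\langle|\nabla f|^2\rangle=-\lambda\langle f\hat Lf\rangle.$$

So the radial sector has no spectrum in $(0,\lambda)$. We now show that

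$$\boxed{\,\max\Big\{T_p,\ \frac{(d+1)^2}{d}\,\tau\Big\}\ \le\ \frac1\lambda\ \le\ 1+\frac{(d+1)^2}{d}\,\tau\,} \tag{28}$$

The bound by $T_p$ follows from $\Phi(t)\le e^{-\lambda t}$. For the other two, take

$$\psi=e^{s\varepsilon}(\varepsilon+b)^{-sb},\qquad\sigma=\tau s,\qquad\mu=s(1-\sigma),$$

with $s>0$ and $b\ge0$. Direct calculation gives

$$\frac{(\mu-\hat H)\psi}{\psi}=\frac{\Pi_2\varepsilon^2+\Pi_1\varepsilon+\Pi_0}{\varepsilon(\varepsilon+b)^2}, \tag{29}$$

where

$$\begin{gathered}\Pi_2=(d+1)\sigma-1+sb(1-2\sigma),\qquad\Pi_0=\sigma+sb-b^2,\\ \Pi_2+\Pi_1+\Pi_0=(1+b)\,[D\sigma-(1-\mu)(1+b)].\end{gathered}$$

First let $b=0$ and $\sigma=1/(d+1)$. Then $\psi$ is square integrable, and the numerator in (29) equals $\mu\varepsilon+\sigma>0$. The Rayleigh principle gives $\lambda<d/[(d+1)^2\tau]$.

Next, for $0<\sigma<1/(d+1)$, define $q$, the positive root $b$, and the temperature by

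$$q=\frac{1-(d+1)\sigma}{1-2\sigma},\qquad b^2-\sigma(1+q)b-(1-\sigma)q=0,\qquad\tau=\frac{\sigma b}{q}. \tag{30}$$

Then $sb=q$ and $\mu=b-\sigma(1+q)$. These relations give $\Pi_2=0$, $\Pi_1=-\Pi_0$ and $\Pi_0=\sigma(1+q)(1-b)$. For $d\ge2$ one has $q\le1-\sigma$. The quadratic in (30) is thus nonnegative at $b=1$, so its positive root satisfies $b\le1$.

The numerator in (29) is then $\Pi_0(1-\varepsilon)\le0$. Barta's inequality [12] states that a positive $\psi$ with $\hat H\psi\ge\mu\psi$ implies $\lambda\ge\mu$. Moreover,

$$\frac1\mu-\frac{(d+1)^2\tau}{d}=b\,\frac{1-2\sigma}{1-\sigma}\,\frac{d-(d+1)\sigma}{d}\le1.$$

The temperature in (30) runs continuously from $0$ to $\infty$, so (28) is proved.

In particular $\lambda<\beta/4$. Thus $\lambda$ is the smallest rate given by the condition $Q_0=0$ with $\ell=1$. Its eigenfunction is positive, so $\Phi(t)\simeq\text{const}\cdot e^{-\lambda t}$ at long times. By (23), $\lambda$ is nonincreasing in both $\tau$ and $d$.

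For $\sigma\to0$ we have $\mu=1-D\sigma/(1+b)=1-D\tau/2+o(\tau)$. Together with (27) and (28), this gives $1/\lambda=1+(d+2)\tau/2+o(\tau)$ at low temperature. Our bounds are therefore asymptotically exact at both ends of the temperature range. The bounds of Ref. [7] differ by the factor $3/2$ at every temperature in three dimensions.

At one temperature the three-dimensional gap can be found in closed form. For $d=3$, $\ell=1$, $\beta=6s$ and $z=-5s/6$, one has $\nu=1/2$. The fraction (17) terminates and reduces to

$$40s^3-108s^2+30s+15=0. \tag{31}$$

Take the root $s\approx0.648$ in $(1/2,1)$. Substitution in (11) with $\varphi=0$ confirms the eigenfunction

$$G=e^{s\varepsilon}(\varepsilon+1)^{-3/2}\big[1+(\tfrac32-s)\varepsilon\big].$$

It is positive and square integrable, so it is the lowest one. Hence $\lambda=5s/6\approx0.540$ at $\tau=1/(6s)\approx0.257$. Similar isolated solutions are known for smoothed Coulomb potentials [13].

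To summarize, the relaxation of massive relativistic Brownian particles reduces, in any dimension, to the tridiagonal system (8). It yields the rates below the continuum (17), the Laplace transforms (10) and (18), and the relaxation times (19) and (21). The mean momentum and its normalized autocorrelation increase strictly with temperature and with dimension at every time. In three dimensions the thermal correction to the transient time is between $5/3$ and $2$ times its one-dimensional value, and the longest relaxation time lies between $16\tau/3$ and $1+16\tau/3$. For electrons at $k_BT\approx50$ keV, that is $\tau\approx0.1$, the correction is about $0.16$ to $0.2$ in units of $m/\gamma$.

The time dependence has been obtained as a Laplace transform, which we have not inverted in closed form. The ordering (23) has no counterpart for the mean velocity, whose time integral does not depend on temperature. As in Ref. [3], any temperature dependence of $\gamma$ enters separately through the unit of time.

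---

[1] J. Dunkel and P. Hänggi, Phys. Rep. **471**, 1 (2009).

[2] F. Debbasch, K. Mallick, and J.-P. Rivet, J. Stat. Phys. **88**, 945 (1997).

[3] R. Zygadło, *Brownian motion approach to the ideal gas of relativistic particles*, arXiv:cond-mat/0310113.

[4] B. U. Felderhof, Phys. Rev. E **86**, 061103 (2012).

[5] L. Gavassino, *The quasi-normal modes of relativistic Fokker-Planck kinetic theory*, arXiv:2601.19474.

[6] J. Angst, *Trends to equilibrium for a class of relativistic diffusions*, arXiv:1106.5867.

[7] M. Bonnefont, A. Joulin, and Y. Ma, *Spectral gap for spherically symmetric log-concave probability measures, and beyond*, arXiv:1406.4621.

[8] E. A. Hylleraas, Z. Phys. **71**, 739 (1931); H. Risken, *The Fokker–Planck Equation*, 2nd ed. (Springer, Berlin, 1989), Chap. 9.

[9] *NIST Handbook of Mathematical Functions*, edited by F. W. J. Olver *et al.* (Cambridge University Press, 2010), Chaps. 13 and 18.

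[10] B. Hajek, Z. Wahrsch. Verw. Gebiete **68**, 315 (1985).

[11] B. Klartag, Probab. Theory Relat. Fields **145**, 1 (2009); see also F. Barthe and B. Klartag, arXiv:1907.01823.

[12] J. Barta, C. R. Acad. Sci. Paris **204**, 472 (1937).

[13] C. W. Clark, *Closed-form solutions of the Schrödinger equation for a class of smoothed Coulomb potentials*, arXiv:physics/9704019.
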